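\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\rad}{\mathrm{Rep}_{\mathrm{ad}}}
\newcommand{\rlf}{\mathrm{Rep}_{\mathrm{ad}}^{\mathrm{lf}}}
\newcommand{\res}{\mathrm{Rep}_{\mathrm{es}}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ann}{Ann}
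\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Universality of the Derived Jacquet-Emerton Module Functor in Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee extended the Jacquet-Emerton module functor $J_P$ of a $p$-adic reductive group $G$ to a $\delta$-functor $H^\star J_P$ on admissible locally analytic representations, and left open whether it is universal. We treat the groups whose adjoint group is simple of relative rank one, such as $GL_2(F)$ and $U(2,1)$ over any $p$-adic field $F$. We prove that $H^\star J_P$ is universal on the admissible representations on which the centres of $G$ and of its enveloping algebra act locally finitely. On the category of all admissible representations, the universal property holds on the dense subspace of centrally finite classes.
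\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=\G(\qp)$ be a connected reductive $p$-adic group with a parabolic subgroup $P=MN$. Emerton \cite{Jacquet1} attached to each admissible locally analytic representation $V$ of $G$ an essentially admissible representation $J_P(V)$ of $M$. This functor is only left exact. Lee \cite{Lee} used the homology of a compact open subgroup of $N$ to prolong it to a $\delta$-functor
\[
H^\star J_P:\ \rad(G)\longrightarrow \res(M),
\]
and expressed the hope that $H^\star J_P$ is universal in a suitable sense. Universality would say that the higher Jacquet-Emerton modules are determined by $J_P$ and by the abelian category of admissible representations. This category does not have enough injectives, so one has to construct admissible representations that kill given cohomology classes. We do this when the adjoint group of $\G$ is $\qp$-simple of $\qp$-rank one. Examples are $GL_2(F)$, $SL_2(F)$, $U(2,1)$ and $GL_2$ of a division algebra, over any finite extension $F$ of $\qp$ and for any $p$.

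Call a vector \emph{finite} if it generates a finite-dimensional space under the centres of $G$ and of the enveloping algebra. These centres act on $V$, and by functoriality on $H^iJ_P(V)$. The finite vectors form a dense subspace $H^iJ_P(V)^{\fin}$. Let $\rlf(G)$ be the category of admissible representations all of whose vectors are finite. It is a Serre subcategory of $\rad(G)$. It contains every admissible representation with central and infinitesimal characters, and by \cite{DS} every admissible representation of finite length.

Our main result, Theorem \ref{thm:main}, says that for the groups above \emph{$H^\star J_P$ is a universal $\delta$-functor from $\rlf(G)$ to $\res(M)$}. It also applies to arbitrary admissible representations. If $T^\star$ is a $\delta$-functor from $\rad(G)$ to $\res(M)$, then every natural transformation $J_P\to T^0$ extends uniquely to a system of maps
\begin{equation}\label{eq:intro}
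H^iJ_P(V)^{\fin}\longrightarrow T^i(V)
\end{equation}
that are natural and commute with the connecting homomorphisms. These maps extend continuously to $H^iJ_P(V)$ when $V$ is the space of locally analytic vectors of an admissible Banach representation with a central character. We do not settle Lee's question completely: we do not prove the continuity of \eqref{eq:intro} for every admissible $V$, and we do not prove universality in higher rank.

The closest earlier result is the theorem of Emerton and Pa\v{s}k\={u}nas \cite{EP} that the higher ordinary parts functors of $GL_2(F)$, with torsion coefficients, are effaceable. Following \cite{Paskunas,BP}, they glue injective representations of two maximal compact subgroups along their intersection. We use the same idea. However, it needs the dual of $V$ to be finitely generated over a distribution algebra, that is, it needs $V$ to be strongly admissible. Finite generation is automatic with torsion coefficients, but here it fails even for smooth representations. Two results remove this obstacle.

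The first is an automatic continuity property (Proposition \ref{prop:auto}). At any fixed radius of analyticity, an additive functor $\rad(G)\to\res(M)$ kills all representations that have no vectors analytic on a certain open subgroup. It is therefore enough to efface classes by maps whose kernels are of this kind. The second is that, for an almost simple group of any rank, an admissible representation with a generalized infinitesimal character and without locally algebraic vectors is strongly admissible (Theorem \ref{thm:fg}). Its proof combines the method of Stafford \cite{Stafford} for bounding numbers of generators with an analogue of Duflo's theorem for distribution algebras. Related results on two-sided ideals of affinoid enveloping algebras and Iwasawa algebras are due to Stanciu \cite{Stanciu} and to Ardakov and Wadsley \cite{AW2}. We give a direct argument, based on a Borel subgroup in general position, that needs no condition on $p$.

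\textit{The arrangement of the paper.} Section \ref{sec:prelim} contains the automatic continuity property and the basic facts about finite vectors. Section \ref{sec:strong} is devoted to strong admissibility. In Section \ref{sec:acyclic} we construct admissible representations whose higher Jacquet-Emerton modules vanish; this is where the rank is used. The main theorem is proved in Section \ref{sec:universal}. Section \ref{sec:app} gives two consequences and states what remains open.

\textit{Notation and conventions.} The coefficient field $K$ is a finite extension of $\qp$, and enveloping algebras are taken over $K$. The Lie algebras of $G,M,N$ are $\g,\fm,\fn$, and $Z_G$ is the centre of $G$. Let $G^1$ be the group of $\qp$-points of the simply connected cover of the derived group, $\g^1$ its Lie algebra, and $Z(\g^1)$ the centre of $U(\g^1)$. We identify small compact open subgroups of $G^1$ with their images in $G$. For a compact $p$-adic Lie group $H$ we write $D(H)$ for its locally analytic distribution algebra. The strong dual $V'$ of a representation is a left module through the contragredient action. We use the theory of coadmissible modules \cite[\S 3, \S 6]{ST} freely.

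Fix a finitely generated dense subgroup $\Lambda$ of $Z_G$, and put
\[
\cZ=Z(\g^1)\otimes_K K[\Lambda].
\]
This is a finitely generated commutative $K$-algebra. We let it act on $V$ by the transpose of its action on $V'$. A vector is finite if it is killed by an ideal of finite codimension in $\cZ$. We call $V$ \emph{$\cZ$-finite} if a single such ideal kills $V$. We say that $Z_G$ \emph{acts finitely} on $V$ if the image $R$ of $K[\Lambda]$ in $\End(V)$ is finite-dimensional. In that case $Z_G$ acts through a locally analytic homomorphism $Z_G\to R^\times$.

\section{Preliminaries on Levels and Finite Vectors}\label{sec:prelim}

In this section $\G$ is any connected reductive group.

\subsection{Levels}
Let $H$ be a compact open subgroup of $G$, and let $\cL\subset\g\otimes K$ be an $H$-stable $\ok$-lattice that is closed under the bracket. Put $U_n=K\otimes_{\ok}\widehat{U(p^n\cL)}$, where the hat denotes $p$-adic completion. By \cite[\S 6]{Ardakov}, there is a decreasing sequence of open normal subgroups $H_{(n)}$ of $H$, with trivial intersection, and a Fr\'echet-Stein presentation
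\begin{equation}\label{eq:crossed}
D(H)=\varprojlim_{n\gg0} D_n,\qquad D_n=\bigoplus_{h\in H/H_{(n)}}hU_n .
\end{equation}
Here $D_n$ is a crossed product: $H_{(n)}$ maps into $U_n^\times$, and $hxh^{-1}=\Ad(h)x$ for $x\in U_n$. For a coadmissible module $X$ we write $X_n=D_n\otimes_{D(H)}X$. This is a finitely generated module over a Noetherian Banach algebra, all of its submodules are closed, and the image of $X$ in it is dense.

Let $\cS_n$ be the class of admissible representations $V$ with $(V')_n=0$. The $\cS_n$ form a decreasing sequence of Serre subcategories of $\rad(G)$.

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item If $V^{(n)}\in\cS_n$ for each $n$, then $\bigoplus_nV^{(n)}$ is admissible.
\item Let $H^1\subset H$ be a closed subgroup, with a Fr\'echet-Stein presentation $D(H^1)=\varprojlim D^1_m$. For each $n$ there is an $m$ such that $D^1_m\otimes_{D(H^1)}V'=0$ implies $V\in\cS_n$.
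\item If $V\in\rlf(G)$, then for each $n$ there is an ideal $\fa\subset\cZ$ of finite codimension with $V/V[\fa]\in\cS_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The dual of the direct sum is the inverse limit over $m$ of the modules $\bigoplus_n(V^{(n)\prime})_m$. Each of these sums is finite, and they are compatible with base change.

(2) The continuous homomorphism $D(H^1)\to D_n$ factors through some $D^1_m$, and $(V')_n$ is a quotient of $D_n\otimes_{D(H^1)}V'$.

(3) The Banach dual $E$ of $(V')_n$ is a subspace of $V$, on which each $z\in\cZ$ is bounded and locally finite. We recall Kaplansky's argument that $z$ is then algebraic on $E$. The closed sets
\[
E_k=\{v\in E:\ v,zv,\dots,z^kv\text{ are linearly dependent}\}
\]
cover $E$, so one of them has an interior point. For this $k$, every vector is killed by a nonzero polynomial in $z$ of degree at most $2k$. A minimal polynomial of largest degree then kills all of $E$. Since $\cZ$ is finitely generated, some ideal $\fa$ of finite codimension kills $E$, and hence $(V')_n$. The dual of $V/V[\fa]$ is $\fa V'$.
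\end{proof}

There are levels in the target as well. Let $M_0$ be a compact open subgroup of $M$, and let $\widehat Z_M$ be the character variety of the centre of $M$. For $W\in\res(M)$, the dual $W'$ is coadmissible over
\[
B=C^{\an}(\widehat Z_M,K)\,\widehat\otimes_K\,D(M_0)=\varprojlim_s B_s
\]
(see \cite[\S 6.4]{analytic}). We take $B_s$ to be the completed tensor product of an affinoid algebra with a crossed product \eqref{eq:crossed} for $M_0$. Let $W_{(s)}\subset W$ be the Banach dual of $B_s\otimes_BW'$. Then $W\mapsto W_{(s)}$ is an exact functor, and $W$ is the locally convex inductive limit of the $W_{(s)}$.

\begin{proposition}\label{prop:auto}
Let $\cC$ be $\rad(G)$ or $\rlf(G)$, and let $T:\cC\to\res(M)$ be an additive functor. For every $s$ there is an $n$ such that $T(V)_{(s)}=0$ for all $V\in\cC\cap\cS_n$.
\end{proposition}
\begin{proof}
Otherwise, choose for every $n$ an object $V^{(n)}\in\cC\cap\cS_n$ with $T(V^{(n)})_{(s)}\neq0$. The direct sum $V$ of these objects lies in $\cC$ by Lemma \ref{lem:levels}(1). The projections onto its summands induce infinitely many nonzero orthogonal idempotent endomorphisms of $B_s\otimes_BT(V)'$. This module is Noetherian, so we have a contradiction.
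\end{proof}

\subsection{Finite vectors}
Suppose $W\in\res(M)$ is equipped with a $K$-algebra homomorphism $\cZ\to\End_M(W)$. Let $W^{\fin}$ be the space of finite vectors, and put $W^{\fin}_{(s)}=W^{\fin}\cap W_{(s)}$.

\begin{lemma}\label{lem:fin}
\begin{enumerate}
\item Let $W\to\overline W$ be a $\cZ$-linear surjection in $\res(M)$. A vector of $\overline W_{(s)}$ killed by an ideal $\fa\subset\cZ$ lifts to a vector of $W_{(s)}$ killed by a power of $\fa$. In particular, $W\mapsto W^{\fin}_{(s)}$ and $W\mapsto W^{\fin}$ are exact.
\item $W^{\fin}$ is dense in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $X=B_s\otimes_BW'$. The ring $B_s\otimes_K\cZ$ is Noetherian, and the Artin-Rees lemma holds for its ideals that are generated by central elements.

(1) The vector is a continuous linear form on a submodule $X_1\subset X$ that vanishes on $\fa X_1$. Choose $k$ with $\fa^kX\cap X_1\subset\fa X_1$. By the Hahn-Banach theorem the form extends to $X/\fa^kX$.

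(2) By Hahn-Banach again, it suffices to show, for each $s$, that every nonzero $x\in X$ lies outside $\fa X$ for some ideal $\fa$ of finite codimension. Let $\overline X$ be the quotient of $X$ by a $B_s\otimes\cZ$-submodule that is maximal among those not containing $x$. Then $x$ generates a simple essential submodule $S$ of $\overline X$.

Rescale a finite set of generators of $\cZ$ so that they have norm at most one on $X$. Then $S$ is a simple module over a crossed product of a finite group with an algebra $E=K\otimes\widehat{U(\cL')}$. Here $\cL'$ is the sum of a Lie lattice in $\fm\otimes K$ and an abelian lattice, the latter accounting for the generators of $\cZ$ and of the affinoid algebra; we have $[\cL',\cL']\subset p\cL'$. By Clifford theory $S$ contains a simple $E$-module. The affinoid Quillen lemma \cite[\S 8]{AW1} says that every endomorphism of a simple $E$-module is algebraic over $K$. So for each generator $z$ of $\cZ$, some nonzero polynomial in $z$ has a nonzero kernel on $S$, and therefore kills $S$. Thus $\fa S=0$ for an ideal $\fa$ of finite codimension. By Artin-Rees, $\fa^k\overline X\cap S=0$ for some $k$. Hence $\fa^k\overline X=0$ and $x\notin\fa^kX$.
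\end{proof}

\section{Strong Admissibility}\label{sec:strong}

In this section $\G$ is semisimple, simply connected and almost simple over $\qp$, of any rank. We put $U=U(\g)$ and fix an ideal $\fa\subset Z(\g)$ of finite codimension. The aim is to prove that certain coadmissible modules killed by $\fa$ are finitely generated. This can be checked after a finite extension of $K$, so we may enlarge $K$.

\subsection{A Borel subgroup in general position}

\begin{lemma}\label{lem:borel}
After a finite extension of $K$, the group $\G_K$ is split and has a Borel subgroup $\mathbb B$ such that $G\cap\mathbf Q(K)$ is central for every proper parabolic subgroup $\mathbf Q\supset\mathbb B$.
\end{lemma}
\begin{proof}
Let $K_0\supset K$ be a splitting field, let $\mathbb B_0$ be a Borel subgroup over $K_0$, and identify the unipotent radical of an opposite Borel subgroup with $\mathbb A^k$. Let $\mathbf Q_0\supset\mathbb B_0$ be a proper parabolic subgroup, and let $g\in G$ be noncentral. The Galois group permutes the absolutely simple factors of the adjoint group transitively, so $g$ has a nontrivial image in each of them. Hence $g$ acts nontrivially on $\G_{K_0}/\mathbf Q_0$.

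It follows that the points $x\in\mathbb A^k$ with $x^{-1}gx\in\mathbf Q_0$ are zeros of a nonzero polynomial over $K_0$. Its degree is less than an integer $e$ that is independent of $g$ and $\mathbf Q_0$. If $t$ has degree at least $e^k$ over $K_0$, then $x=(t,t^e,\dots,t^{e^{k-1}})$ is a zero of no such polynomial. Take $\mathbb B=x\mathbb B_0x^{-1}$.
\end{proof}

Fix such a $\mathbb B$, a split maximal torus in it with Lie algebra $\ft$ of dimension $\ell$, and a Chevalley lattice $\cL$ adapted to this torus. Only finitely many simple highest weight modules $L(\lambda)$ over $\overline K$ are killed by $\fa$. We enlarge $K$ so that they are all defined over $K$, and below $L$ denotes one of them. Choose a torsion-free compact open subgroup $H$ that stabilizes $\cL$, put $D=D(H)$, and use the presentation \eqref{eq:crossed}. Fix an index $n_0\geq1$ such that each of these weights $\lambda$ is integral on $p^{n_0}(\cL\cap\ft)$. We only consider $n\geq n_0$. Put $L_n=U_n\otimes_UL$.

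The next lemma is an argument of F\'eaux de Lacroix, as used in \cite{OS}.

\begin{lemma}\label{lem:weights}
The Banach space $L_n$ is a completed orthogonal direct sum of the weight spaces of $L$. It is a simple $U_n$-module with endomorphism ring $K$. Its $\ft$-eigenvectors lie in $L$, and the maps $L_{n+1}\to L_n$ are injective.
\end{lemma}
\begin{proof}
Let $v$ be a highest weight vector. By the Poincar\'e-Birkhoff-Witt theorem, $U(p^n\cL)v$ is a direct sum of lattices in the weight spaces of $L$. The module $L_n$ is obtained from it by completing and inverting $p$. This proves the first and the last assertions.

In the coordinates given by the simple coroots, the weights lie in $\lambda+\mathbb Z^\ell$. An element of $U(\ft)$ acts on $L_n$ with norm at most its supremum on $\lambda+\mathbb Z_p^\ell$. By Mahler's theorem, a closed $\ft$-stable subspace of $L_n$ is therefore stable under the characteristic function of any ball in $\lambda+\mathbb Z_p^\ell$. Shrinking the ball to a point, we see that it is stable under the projections onto weight spaces. So a nonzero submodule of $L_n$ meets $L$, and is all of $L_n$. An endomorphism preserves the line $Kv$ and is a scalar.
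\end{proof}

\begin{proposition}\label{prop:simple}
If $L$ is infinite-dimensional, then the coadmissible module $Y=D\otimes_UL$ has no closed submodules other than $0$ and $Y$.
\end{proposition}
\begin{proof}
We use Clifford theory, in the manner of \cite{OS}. Write ${}^g(\cdot)$ for the twist of a module by $\Ad(g^{-1})$. As a $U_n$-module,
\[
Y_n=\bigoplus_{h\in H/H_{(n)}}h\otimes L_n,\qquad h\otimes L_n\cong{}^hL_n\cong U_n\otimes_U{}^hL .
\]
The groups $S_n=\{h\in H:{}^hL_n\cong L_n\}$ are open, and by base change they decrease with $n$. We claim that their intersection is trivial.

The algebra $\widehat U=\varprojlim U_n$ does not depend on the lattice $\cL$, so $\G(K)$ acts on it. Put $\widehat L=\widehat U\otimes_UL=\varprojlim L_n$, and consider the subgroup
\[
\Sigma=\{g\in\G(K):\ {}^g\widehat L\cong\widehat L\}.
\]
It contains $\mathbb B(K)$, because for $b\in\mathbb B(K)$ the simple module ${}^bL$ has the same highest weight as $L$. Hence $\Sigma=\mathbf Q(K)$ for a parabolic subgroup $\mathbf Q\supset\mathbb B$. If $\Sigma$ contained a representative of the longest Weyl element, then $\widehat L$ would have a lowest weight vector. By Lemma \ref{lem:weights} so would $L$, and $L$ would be finite-dimensional. Thus $\mathbf Q$ is proper, and $H\cap\Sigma=1$ by Lemma \ref{lem:borel}. If $h\in\bigcap S_n$, the isomorphisms ${}^hL_n\cong L_n$ are unique up to scalars and can be chosen compatibly. So $h\in\Sigma$, which proves the claim.

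Let $X\subset Y$ be a closed submodule and let $m\geq n_0$. For a coset $\Omega$ of $H_{(m)}$ and $n\geq m$, let $\pi_\Omega$ be the projection of $Y_n$ onto the summands with $h\in\Omega$. These projections are compatible as $n$ varies. By compactness, $S_n\subset H_{(m)}$ for large $n$. For such $n$, the map $\pi_\Omega$ is the projection onto a sum of isotypic components of the semisimple $U_n$-module $Y_n$, so it preserves $X_n$. Hence it preserves $X$, and also the closure $X_m$ of the image of $X$ in $Y_m$. If $X_m\neq0$, then $X_m$ contains one of the summands $h\otimes L_m$, so $X_m=Y_m$. Therefore $X=0$ or $X=Y$.
\end{proof}

\subsection{Annihilators}

\begin{lemma}\label{lem:algebraic}
There is an integer $c\geq 0$ with the following property. If $\fP$ is a two-sided ideal of $U_n$ containing $\fa$, then $\fP\cap U_{n+c}$ lies in the closure of $\fP\cap U$ in $U_n$.
\end{lemma}
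\begin{proof}
Let $U$ act on $U_n$ by the adjoint action, which preserves $\fP$. Elements of $\cL$ act with norm at most one. For a dominant weight $\mu$, let $e_\mu$ be the projection of $U$ onto its isotypic component of highest weight $\mu$.

We first find a constant $\kappa$, independent of $n$, with this property: if $d\geq1$ and $\mu$ occurs in $U_{\leq d}$, there is $z_{\mu,d}\in Z(\g)$ such that $\ad(z_{\mu,d})$ equals $e_\mu$ on $U_{\leq d}$ and has norm at most $\kappa^d$ on $U_n$. Let $\rho$ be half the sum of the positive roots. For the highest weights $\nu$ occurring in $U_{\leq d}$, the Weyl orbits of the $\nu+\rho$ lie in a cube $\{-r,\dots,r\}^\ell$ with $r=O(d)$. The Lagrange polynomial of the point $\mu+\rho$ in this cube has degree $2r\ell$, and its denominators divide $((2r)!)^\ell$. Let $z_{\mu,d}$ correspond, under the Harish-Chandra isomorphism, to the sum of its Weyl translates. Then $\ad(z_{\mu,d})=e_\mu$ on $U_{\leq d}$. The ring of Weyl invariant polynomials with integer coefficients has finitely many homogeneous generators of positive degree. If $C\geq1$ bounds the norms of the corresponding operators, then $\ad(z_{\mu,d})$ has norm at most $(pC)^{2r\ell}$. This gives $\kappa$.

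Choose $c$ with $\kappa p^{-c}<1$, and let $x\in\fP\cap U_{n+c}$. Write $x=\sum_dx_d$, where $x_d$ is a combination of ordered monomials of degree $d$ in a basis of $\cL$. In the norm of $U_n$ we have $\|x_d\|=O(p^{-cd})$. Hence $\|e_\mu x_d\|=O((\kappa p^{-c})^d)$, uniformly in $\mu$. So the sums $y_\mu=\sum_de_\mu x_d$ converge, and $x=\sum_\mu y_\mu$. Moreover,
\[
\Big\|\ad(z_{\mu,d})x-\sum_{j\leq d}e_\mu x_j\Big\|=O\big((\kappa p^{-c})^d\big),
\]
so $y_\mu\in\fP$.

By Kostant's theorem \cite[Ch.~8]{Dixmier}, $e_\mu U$ is finitely generated over $Z(\g)$ acting by multiplication. It is therefore contained in $F+\fa U_n$ for a finite-dimensional subspace $F\subset U$. This sum is closed, so it contains $y_\mu$. Since $\fa U_n\subset\fP$, we get $y_\mu\in(F\cap\fP)+\fa U_n$, which lies in the closure of $\fP\cap U$.
\end{proof}

\begin{proposition}\label{prop:ann}
Let $X$ be a finitely generated $D_n$-module that is killed by $\fa$ and is infinite-dimensional over $K$. Then $\Ann_D(X)$ generates a proper left ideal of $D_{n_0}$.
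\end{proposition}
\begin{proof}
Let $\fP=\Ann_{U_n}(X)$ and $I=\fP\cap U$. Since $X$ is finitely generated over $U_n$ and $U$ is dense in $U_n$, the ideal $I$ has infinite codimension. So does one of the minimal primes over $I\otimes\overline K$. By Duflo's theorem \cite{Duflo}, a prime ideal of $U\otimes\overline K$ that contains a maximal ideal of the centre is the annihilator of a simple highest weight module. Hence $I$ kills one of our modules $L$ of infinite dimension.

Put $m=n+c$. By Lemma \ref{lem:algebraic}, the ideal $\fP\cap U_m$ kills $L_n$, and hence its subspace $L_m$. Let $R\subset E$ be the images of $U_m\subset D_m$ in $\End_K(X)$. Then $L_m\cong R/\fl$ for a left ideal $\fl$ of $R$.

We now use a standard argument on normalizing extensions \cite[Ch.~10]{MR}. Choose a left $R$-submodule $F\subset E$ that is maximal subject to $F\cap R=\fl$. Then $E/F$ is an essential extension of $L_m$. The finite intersection $F_0=\bigcap_{h\in H/H_{(m)}}hF$ is a proper left ideal of $E$, and $E/F_0$ embeds in $\bigoplus_hE/hF$. So $E/F_0$ contains some ${}^hL_m$, and after translation by $h^{-1}$ it contains $L_m$. We obtain a nonzero $D_m$-linear map $Y_m\to E/F_0$, where $Y=D\otimes_UL$.

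The composite $Y\to E/F_0$ is continuous and nonzero, so it is injective by Proposition \ref{prop:simple}. As $\Ann_D(X)$ maps to zero in $E$, it kills $Y$. By density it kills the nonzero $D_{n_0}$-module $Y_{n_0}$.
\end{proof}

\subsection{Generators}
Below, ``almost all'' means all but finitely many, and $\len$ denotes length.

\begin{lemma}\label{lem:rank}
Let $\phi,\psi:Y\to X$ be morphisms between objects of finite length in a $K$-linear abelian category. For almost all $t\in K$,
\[
\len\im(\phi+t\psi)\geq\len\big(\im\phi+\psi(\ker\phi)\big).
\]
\end{lemma}
\begin{proof}
Suppose $\phi$ is injective. Let $t_i$ be distinct nonzero scalars, and consider a relation $\sum y_i=0$ with $y_i\in\ker(\phi+t_i\psi)$. Applying $\psi$ and using the injectivity of $\phi$ gives $\sum t_i^{-1}y_i=0$. Repeating this gives a Vandermonde system, so all $y_i$ vanish. The sum of the kernels is therefore direct, and almost all of them are zero.

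If $\ker\phi\neq0$, put $X_1=\psi(\ker\phi)$ and let $\bar\phi,\bar\psi:Y/\ker\phi\to X/X_1$ be the induced maps. For $t\neq0$ the image of $\phi+t\psi$ contains $X_1$. By induction on $\len Y$, for almost all $t$,
\[
\len\im(\phi+t\psi)=\len X_1+\len\im(\bar\phi+t\bar\psi)\geq\len X_1+\len\im\bar\phi=\len(\im\phi+X_1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fg}
Let $V$ be an admissible locally analytic representation of $G$ that is killed by an ideal of finite codimension in $Z(\g)$. If $V$ contains no nonzero finite-dimensional $\g$-stable subspace, then $V$ is strongly admissible.
\end{theorem}
\begin{proof}
Choose finitely many elements of $V'$ that generate $(V')_{n_0}$, and let $C$ be the quotient of $V'$ by the submodule they generate. Then $C$ is coadmissible and $C_{n_0}=0$. It suffices to prove that $C$ is finitely generated.

Fix $n$ with $C_n\neq0$, and let $e$ be the Krull dimension of $C_n$. We claim that the elements $v\in C$ for which $C_n/D_nv$ has Krull dimension less than $e$ are dense in $C$. (The zero module has dimension $-1$.)

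We compute lengths in the category of finitely generated $D_n$-modules modulo those of Krull dimension less than $e$. There $C_n$ has finite length. Choose $v\in C$ with $\len(D_nv)$ maximal, and put $\fl=\Ann_{D_n}(v)$. For $x\in C$, apply Lemma \ref{lem:rank} to the two projections of $D_n\cdot(v,x)\subset C_n^2$. For almost all $t$ we get
\begin{equation}\label{eq:rank}
\len(D_nv)\geq\len(D_n(v+tx))\geq\len(D_nv+\fl x).
\end{equation}
Let $X$ be the quotient of $C_n/D_nv$ by its largest submodule of Krull dimension less than $e$. By \eqref{eq:rank}, $\fl$ kills the image of every $x\in C$ in $X$. By density $\fl X=0$, so $\Ann_D(v)\subset\Ann_D(X)$. On the other hand, $D_{n_0}\otimes_DDv\subset C_{n_0}=0$, so $\Ann_D(v)$ generates the unit left ideal of $D_{n_0}$. By Proposition \ref{prop:ann}, $X$ is finite-dimensional. Its dual is then a finite-dimensional $\g$-stable subspace of $V$, so $X=0$. This means that $\len(D_nv)=\len C_n$. By \eqref{eq:rank} the same equality holds with $x+t^{-1}v$ in place of $v$, for any $x\in C$ and almost all $t$. The claim follows.

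The graded ring of the unit ball of $U_n$, for the filtration by powers of a uniformizer, is a polynomial ring in $\dim\g+1$ variables. So $D_n$ has Krull dimension at most $\dim\g+1$. Put $k=\dim\g+2$. Apply the claim successively to $C$, $C/Dv_1$, $C/(Dv_1+Dv_2)$, and so on. It shows that the tuples in $C^k$ that generate $C_n$ are dense. They also form an open set, because surjectivity of a map of Banach spaces is an open condition. By Baire's theorem, some tuple in the Fr\'echet space $C^k$ generates every $C_n$. This tuple generates $C$.
\end{proof}

In the following corollary, $K$ and the presentation defining $\cS_n$ are arbitrary.

\begin{corollary}\label{cor:fg}
Let $V\in\rad(G)$ be killed by an ideal of finite codimension in $Z(\g)$. For each $n$ there is a closed subrepresentation $V_0\in\cS_n$ such that $V/V_0$ is strongly admissible.
\end{corollary}
\begin{proof}
The assertion passes to closed subrepresentations. So we may replace $V$ by $V\otimes_KK'$, where $K'$ is a splitting field of $\G$. Let $V^{\mathrm{alg}}$ be the space of $U$-finite vectors. Only finitely many simple $\g$-modules occur in it. By Weyl's theorem it is the subspace killed by a two-sided ideal of finite codimension in $U$. Thus it is a closed subrepresentation. A product of two such ideals has finite codimension, so $V/V^{\mathrm{alg}}$ has no nonzero $U$-finite vectors. It is strongly admissible by Theorem \ref{thm:fg}.

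The representation $V^{\mathrm{alg}}$ carries the finest locally convex topology, and is a finite direct sum of tensor products of an algebraic representation with an admissible smooth representation \cite[\S 4.2, \S 6.3]{analytic}. By the Bernstein decomposition \cite{Bernstein}, an admissible smooth representation is a direct sum of representations of finite length. So $V^{\mathrm{alg}}=\bigoplus_\alpha V_\alpha$, where each $V_\alpha$ is the tensor product of an algebraic representation with a smooth one of finite length. Such a product is strongly admissible, by \cite[Prop.~2.2]{STfinite} and the proof of \cite[Lem.~3.3]{STfinite}.

Since $((V^{\mathrm{alg}})')_n$ is Noetherian, all but finitely many $V_\alpha$ lie in $\cS_n$. Let $V_0$ be the sum of those that do. The direct sum of their duals is dense in $V_0'$, so $V_0\in\cS_n$. The dual of $V/V_0$ is an extension of two finitely generated modules.
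\end{proof}

\section{Acyclic Representations}\label{sec:acyclic}

We return to a reductive group $\G$. Let $\{H_n\}$ be a sequence of good analytic open subgroups as in \cite[\S 2]{Lee}, and let $\mathcal D_n=D(H_0,\mathbb H_n^\circ)$ be the associated distribution algebras. Put $N_0=N\cap H_0$. By definition, the dual of $H^iJ_P(V)$ is obtained from the groups
\begin{equation}\label{eq:lee}
H_i\big(N_0,\mathcal D_n\otimes_{D(H_0)}V'\big)\cong H_i\big(\fn,\mathcal D_n\otimes_{D(H_0)}V'\big)_{N_0}
\end{equation}
by taking Hausdorff quotients, the inverse limit over $n$, and the finite slope part. For the isomorphism see the proof of \cite[Thm.~3.8]{Lee}. The result does not depend on the sequence $\{H_n\}$, and it is a $K$-linear $\delta$-functor with values in $\res(M)$ such that $H^0J_P=J_P$ \cite[\S\S 3--4]{Lee}. We need no other facts about it. We call $V$ \emph{acyclic} if $H^iJ_P(V)=0$ for all $i>0$.

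\begin{definition}
Let $\fb$ be an ideal of $Z(\g^1)$, possibly zero. An admissible representation $A$ of $G$ is \emph{$\fb$-cofree} if $Z_G$ acts finitely on it and $A'$ is a finitely generated projective module over $D(H^1)/\fb D(H^1)$ for all sufficiently small compact open subgroups $H^1\subset G^1$.
\end{definition}

\begin{proposition}\label{prop:acyclic}
A $\fb$-cofree representation is acyclic.
\end{proposition}
\begin{proof}
Take $H_n=H_n^1\times Z_n$ with $H^1_n\subset G^1$ and $Z_n\subset Z_G$, and let $\mathcal D^1_n$ be the distribution algebras attached to $\{H_n^1\}$. For large $n$, the group $Z_n$ acts on $A$ through a rigid analytic map to a finite-dimensional algebra. So it imposes no condition on analytic vectors, and $\mathcal D_n\otimes_{D(H_0)}A'=\mathcal D^1_n\otimes_{D(H_0^1)}A'$. By \eqref{eq:lee}, it suffices to show that $H_i(\fn,\mathcal D^1_n/\fb\mathcal D^1_n)=0$ for $i>0$.

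Write $U=U(\g^1)$ and $Z=Z(\g^1)$. The ring $\mathcal D_n^1$ is flat over $U$. Indeed, it is free over a direct limit of rings obtained from Noetherian $\ok$-forms of $U$ by completing and inverting $p$ \cite[\S\S 5.2--5.3]{analytic}. Since $U$ is free over $U(\fn)$ and over $Z$, we obtain
\[
H_i(\fn,\mathcal D^1_n/\fb\mathcal D^1_n)=H_i(\fn,U/\fb U)\otimes_U\mathcal D^1_n=\mathrm{Tor}_i^Z(U/\fn U,Z/\fb)\otimes_U\mathcal D^1_n .
\]
Put $\fm^1=\fm\cap\g^1$. The left $U(\fm^1)$-module $U/\fn U$ is free, and $Z$ acts on it through the Harish-Chandra homomorphism $Z\to Z(\fm^1)$. This homomorphism is flat, and so is $Z(\fm^1)\to U(\fm^1)$. Hence the Tor groups vanish for $i>0$.
\end{proof}

\emph{From now on, the adjoint group of $\G$ is $\qp$-simple of $\qp$-rank one.} The next proposition adapts the gluing argument of \cite{EP}, with Schanuel's lemma in place of the uniqueness of injective envelopes.

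\begin{proposition}\label{prop:amalgam}
A strongly admissible representation $V$ of $G^1$ that is killed by $\fb$ embeds in a $\fb$-cofree representation of $G^1$.
\end{proposition}
\begin{proof}
The Bruhat-Tits building of $G^1$ is a tree, and an edge is a fundamental domain. So $G^1=G_1*_IG_2$, where $G_1$, $G_2$ and $I=G_1\cap G_2$ are compact open subgroups \cite[I.4]{Serre}. Put $R_j=D(G_j)/\fb D(G_j)$ and $R=D(I)/\fb D(I)$. Then $R_j$ is free of rank $[G_j:I]$ over $R$.

Choose $R_j$-linear surjections $u_j:F_j\to V'$, with $F_j$ finite free over $R_j$. After adding generators, we may assume that $F_1$ and $F_2$ have the same rank over $R$, and we identify both with one free $R$-module $F$. Each of $u_1,u_2$ factors $R$-linearly through the other. So in the list
\[
(u_1,0),\quad(u_1,u_2),\quad(0,u_2),\quad(u_2,0)
\]
of maps $F\oplus F\to V'$, consecutive terms differ by an automorphism of $F\oplus F$. We obtain an $R$-linear isomorphism $F_1^2\cong F_2^2$ that carries $(u_1,0)$ to $(u_2,0)$. It is automatically a homeomorphism.

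Use this isomorphism to transport the action of $G_2$ to $F_1^2$. The actions of $G_1$ and $G_2$ agree on $I$, so they define an action of $G^1$ by continuous operators. The surjection $(u_1,0)$ is equivariant for $G_1$ and for $G_2$, hence for $G^1$. The dual of $F_1^2$ is locally analytic and admissible, because its restriction to the open subgroup $I$ is. It is the required representation.
\end{proof}

\begin{theorem}\label{thm:embed}
Let $V\in\rad(G)$, and let $\fb\subset Z(\g^1)$ be an ideal that kills $V$. Assume that $Z_G$ acts finitely on $V$.
\begin{enumerate}
\item If $V$ is strongly admissible, it embeds in a $\fb$-cofree representation of $G$.
\item If $\fb$ has finite codimension, then for each $n$ there is a morphism from $V$ to a $\fb$-cofree representation of $G$ whose kernel lies in $\cS_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R$ be the finite-dimensional algebra through which $Z_G$ acts. For a small product subgroup $H^1\times Z_0$ of $G$, the algebra $D(H^1\times Z_0)$ acts on $V'$ through a quotient that is finite over $D(H^1)$. So $V$ is admissible as a representation of $G^1$, and strongly admissible in case (1).

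Proposition \ref{prop:amalgam} gives a $G^1$-equivariant map $u:V\to A^1$ to a $\fb$-cofree representation of $G^1$. In case (1) it is injective. In case (2) we apply that proposition to the quotient given by Corollary \ref{cor:fg}. We can then arrange that $D^1_m\otimes_{D(H^1)}(\ker u)'=0$, with $m$ as in Lemma \ref{lem:levels}(2).

The homomorphism $G^1\times Z_G\to G$ has a finite central kernel $\Delta$, and its image $G^+$ is open, normal and of finite index. The map
\[
V\to\Hom_K(R,A^1),\qquad v\mapsto(r\mapsto u(rv)),
\]
is $G^1\times Z_G$-equivariant. It lands in the direct summand $A^+$ of $\Delta$-invariants, which is a representation of $G^+$. Frobenius reciprocity gives a $G$-equivariant map $V\to A=\mathrm{Ind}_{G^+}^GA^+$ whose kernel is contained in $\ker u$. As a representation of $G^+$, $A$ is a finite direct sum of conjugates of $A^+$. Conjugation by $G$ fixes $\fb$ and $Z_G$, so $A$ is $\fb$-cofree. In case (2) the kernel lies in $\cS_n$ by the choice of $m$.
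\end{proof}

\section{Universality of \texorpdfstring{$H^\star J_P$}{H*JP}}\label{sec:universal}

In this section we abbreviate $H^iJ_P$ to $J^i$, and $\cC$ denotes either $\rad(G)$ or $\rlf(G)$. The connecting maps of $J^\star$ are $\cZ$-linear by naturality. By Lemma \ref{lem:fin}(1), $J^\star(\cdot)^{\fin}$ and $J^\star(\cdot)^{\fin}_{(s)}$ are $\delta$-functors with values in vector spaces.

\subsection{Effacing finite classes}

\begin{proposition}\label{prop:efface}
Let $V\in\cC$ and $i>0$, and let $s$ and $n$ be levels.
\begin{enumerate}
\item For each $x\in J^i(V)^{\fin}_{(s)}$ there is a morphism $u:V\to W$ in $\cC$ such that $\ker u\in\cS_n$ and $J^i(u)x=0$.
\item If $V\in\rlf(G)$, then $J^j(V)^{\fin}=J^j(V)$ for all $j\geq0$, and there is a morphism $u:V\to W$ in $\rlf(G)$ with $\ker u\in\cS_n$ that kills all of $J^i(V)_{(s)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V_1\subset V$ be a $\cZ$-finite closed subrepresentation. By Theorem \ref{thm:embed}(2) and Proposition \ref{prop:acyclic}, there is a map from $V_1$ to a $\cZ$-finite acyclic representation $A$, with kernel in $\cS_n$. The map from $V$ to the pushout $(V\oplus A)/V_1$ has the same kernel, and it kills the image of $J^i(V_1)$. So it suffices to show that the classes in question come from such a $V_1$.

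(2) By Proposition \ref{prop:auto} and Lemma \ref{lem:levels}(3), for given $j$ and $s$ there is an ideal $\fa$ of finite codimension with $J^j(V/V[\fa])_{(s)}=0$. Then $J^j(V[\fa])_{(s)}\to J^j(V)_{(s)}$ is surjective. This proves both assertions.

(1) Increasing $n$, we may assume by Proposition \ref{prop:auto} that $J^{i-1}(\cdot)_{(s)}$ vanishes on $\cS_n$. Let $\fa=(z_1,\dots,z_r)$ be an ideal of finite codimension that kills $x$, and put $z=z_1$. The kernels of the powers of $z$ on the Noetherian module $(V')_n$ stabilize. Dually, $z^kV/z^{k+1}V\in\cS_n$ for some $k$. Hence
\[
J^i(z^{k+1}V)_{(s)}\longrightarrow J^i(z^kV)_{(s)}
\]
is injective. The map $z^{k+1}:V\to z^kV$ kills $x$, since it factors through the endomorphism $z$ of $V$. Therefore the surjection $z^{k+1}:V\to z^{k+1}V$ also kills $x$, and $x$ comes from $J^i(V[z^{k+1}])_{(s)}$. By Lemma \ref{lem:fin}(1) it comes from a class killed by a power of $\fa$. Repeat the argument for this class with a power of $z_2$, and so on. After $r$ steps we reach a subrepresentation that is killed by a power of each $z_j$, and is therefore $\cZ$-finite.
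\end{proof}

\subsection{The universal property}

\begin{theorem}\label{thm:main}
Assume that the adjoint group of $\G$ is $\qp$-simple of $\qp$-rank one. Let $\cC$ be $\rad(G)$ or $\rlf(G)$. Let $T^\star:\cC\to\res(M)$ be a $\delta$-functor, and let $f^0:J_P\to T^0$ be a natural transformation.
\begin{enumerate}
\item There is a unique family of natural $K$-linear maps
\[
f^i_V:\ H^iJ_P(V)^{\fin}\longrightarrow T^i(V)\qquad(i\geq0,\ V\in\cC)
\]
that agrees with $f^0$ in degree zero and commutes with the connecting maps. These maps are $M$-equivariant.
\item If $V\in\rlf(G)$, then $f^i_V$ is defined and continuous on all of $H^iJ_P(V)$.
\item Suppose $\cC=\rad(G)$ and $V=\Pi^{\an}$, where $\Pi$ is an admissible Banach representation on which $Z_G$ acts finitely. Then $f^i_V$ extends uniquely to a morphism $H^iJ_P(V)\to T^i(V)$ in $\res(M)$.
\end{enumerate}
In particular, $H^\star J_P:\rlf(G)\to\res(M)$ is a universal $\delta$-functor, and on all of $\rad(G)$ a morphism of $\delta$-functors $H^\star J_P\to T^\star$ is determined by its component in degree zero.
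\end{theorem}
\begin{proof}
We follow Grothendieck's proof that effaceable $\delta$-functors are universal \cite[Prop.~2.2.1]{Tohoku}, working one class and one level at a time.

\emph{Step 1: construction at a fixed level.} Fix $s$, and write $F^j=J^j(\cdot)^{\fin}_{(s)}$ and $E^j=T^j(\cdot)_{(s)}$. The transformation $f^0$ restricts to $f^0_s:F^0\to E^0$. Let $i>0$, and suppose that a natural linear map $f_s^{i-1}:F^{i-1}\to E^{i-1}$ has been constructed. By Proposition \ref{prop:auto}, choose $n$ such that $F^j$ and $E^j$ vanish on $\cC\cap\cS_n$ for $j\leq i+1$. Call a morphism $u:V\to W$ \emph{almost injective} if $\ker u\in\cS_n$. For such a $u$, the map $V\to\im u$ induces isomorphisms on $F^i$ and $E^i$. We obtain an exact sequence
\begin{equation}\label{eq:partial}
F^{i-1}(W)\to F^{i-1}(\coker u)\xrightarrow{\ \partial_u\ }F^i(V)\to F^i(W),
\end{equation}
which is natural in $u$, and a similar sequence for $E^\star$.

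By Proposition \ref{prop:efface}(1), each $x\in F^i(V)$ equals $\partial_uy$ for some almost injective $u$ and some $y$. Define
\[
f^i_s(x)=\partial_uf_s^{i-1}(y).
\]
This does not depend on $y$, by \eqref{eq:partial} and the naturality of $f^{i-1}_s$. Two almost injective maps $u$ and $u'$ out of $V$ both map to their pushout. The pushout is almost injective, because its kernel is $\ker u+\ker u'$. So the definition does not depend on $u$, and $f^i_s$ is linear. The pushout of $u$ along any morphism $g:V\to V_1$ has kernel $g(\ker u)$, so it is almost injective too. This proves naturality. Taking $u$ injective shows that $f^i_s\circ\delta=\delta\circ f^{i-1}_s$.

\emph{Step 2: uniqueness.} Let $i>0$, and let $g_V:J^i(V)^{\fin}_{(s)}\to T^i(V)$ be natural linear maps that vanish on the images of the connecting maps of $J^\star(\cdot)^{\fin}_{(s)}$. We show that $g=0$. Given $x$, choose $s'$ with $g_V(x)\in T^i(V)_{(s')}$, and choose $n$ such that $T^i(\cdot)_{(s')}$ vanishes on $\cC\cap\cS_n$. Take $u$ as in Proposition \ref{prop:efface}(1). The image of $x$ in $J^i(\im u)^{\fin}_{(s)}$ lies in the image of a connecting map. So $g_V(x)$ maps to zero in $T^i(\im u)$, and therefore comes from $T^i(\ker u)_{(s')}=0$.

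We apply this by induction on $i$. Applied to $f^i_{s+1}-f^i_s$, it shows that the $f^i_s$ glue to a map $f^i$ on $J^i(V)^{\fin}$. Applied to $f^i\circ m-m\circ f^i$ for $m\in M$, it shows that $f^i$ is equivariant. Applied to the difference of two families, it gives uniqueness. This proves (1).

\emph{Step 3: proof of (2).} We use induction on $i$, the case $i=0$ being given. Fix $s$, choose $n$ as in Step 1, and take $u$ as in Proposition \ref{prop:efface}(2). Then $\coker u\in\rlf(G)$, and
\[
\partial_u:J^{i-1}(\coker u)_{(s)}\to J^i(V)_{(s)}
\]
is a continuous surjection of Banach spaces, hence open. Since $f^i\partial_u=\partial_uf^{i-1}$, the map $f^i_V$ is continuous on $J^i(V)_{(s)}$. It is therefore continuous on the inductive limit $J^i(V)$.

\emph{Step 4: proof of (3).} Consider the class of admissible representations $V$ on which $Z_G$ acts finitely and whose dual has a resolution by finite free $D(H^1)$-modules, for small $H^1\subset G^1$. It contains $\Pi^{\an}$. Indeed, $\Pi'$ is finitely generated over the Iwasawa algebra of $H^1$, which is Noetherian, and $(\Pi^{\an})'$ is its base change along the flat map to $D(H^1)$ \cite[Thms.~5.2 and 7.1]{ST}. We prove (3) for this class by induction on $i$.

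By Theorem \ref{thm:embed}(1) with $\fb=0$, there is an exact sequence $0\to V\to A\to C\to0$ with $A$ acyclic and $A'$ finitely generated projective over $D(H^1)$. The representations $A$ and $C$ belong to the class, the latter by Schanuel's lemma. For $i>0$, $J^i(V)$ is the cokernel of $J^{i-1}(A)\to J^{i-1}(C)$ in $\res(M)$. The continuous map $\delta\circ f^{i-1}_C$ kills the image of $J^{i-1}(A)^{\fin}$, and by Lemma \ref{lem:fin}(2) it kills the image of $J^{i-1}(A)$. So it induces a morphism $J^i(V)\to T^i(V)$. This morphism extends $f^i_V$ by Lemma \ref{lem:fin}(1), and it is unique by density.

Finally, universality on $\rlf(G)$ follows from (1) and (2). The last assertion follows from (1) and Lemma \ref{lem:fin}(2).
\end{proof}

\section{Applications and Questions}\label{sec:app}

We keep the rank one hypothesis. The first consequence is a characterization of Lee's functor that does not refer to its construction.

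\begin{corollary}
Let $T^\star:\rlf(G)\to\res(M)$ be a $K$-linear $\delta$-functor with $T^0=J_P$. Suppose that $T^i$ vanishes on $\fb$-cofree representations for all $i>0$ and all $\fb$ of finite codimension. Then there is a unique isomorphism of $\delta$-functors $H^\star J_P\cong T^\star$ that is the identity in degree zero.
\end{corollary}
\begin{proof}
These are the only properties of $H^\star J_P$ used in Section \ref{sec:universal} to prove universality on $\rlf(G)$. So $T^\star$ is also universal.
\end{proof}

Away from the infinitesimal characters of finite-dimensional representations, the higher Jacquet-Emerton modules can be computed from $J_P$ by a finite resolution inside the admissible category.

\begin{corollary}
Let $V\in\rad(G)$ be $\cZ$-finite. Suppose that its annihilator $\fb$ in $Z(\g^1)$ kills no nonzero finite-dimensional $\g^1$-module. Put $d=\dim N$. Then there is an exact sequence
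\[
0\to V\to A^0\to A^1\to\dots\to A^d\to0
\]
of $\cZ$-finite admissible representations in which every $A^j$ is acyclic, and $H^iJ_P(V)\cong H^i(J_P(A^\bullet))$ for all $i$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:fg} applied to $G^1$, every $\cZ$-finite admissible representation killed by $\fb$ is strongly admissible. So Theorem \ref{thm:embed}(1) applies to $V$ and to each successive cokernel. By \eqref{eq:lee} we have $H^iJ_P=0$ for $i>d$, so the $d$-th cokernel is acyclic. The formula follows by dimension shifting.
\end{proof}

Two questions remain. A positive answer to the first would give universality on all of $\rad(G)$ for our groups.

\begin{question}
Do the maps $f^i_V$ of Theorem \ref{thm:main}(1) extend continuously to $H^iJ_P(V)$ for every admissible $V$?
\end{question}

The rank of $\G$ was used only in Proposition \ref{prop:amalgam}. So Theorem \ref{thm:main} holds for any group with $\qp$-simple adjoint group for which the second question has a positive answer.

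\begin{question}
Let $G^1$ have rank at least two. Does every strongly admissible representation of $G^1$ that is killed by $\fb$ embed in a $\fb$-cofree one?
\end{question}

The building then has dimension at least two. The gluing isomorphisms must satisfy a cocycle condition, which Schanuel's lemma does not supply.

\begin{thebibliography}{99}

\bibitem{Ardakov} K. Ardakov, \emph{Equivariant $\mathcal D$-modules on rigid analytic spaces}, Ast\'erisque \textbf{423} (2021).

\bibitem{AW1} K. Ardakov and S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. \textbf{178} (2013).

\bibitem{AW2} K. Ardakov and S. Wadsley, \emph{Verma modules for Iwasawa algebras are faithful}, M\"unster J. Math. \textbf{7} (2014).

\bibitem{Bernstein} J. Bernstein, \emph{Le ``centre'' de Bernstein} (written by P. Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

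\bibitem{BP} C. Breuil and V. Pa\v{s}k\={u}nas, \emph{Towards a modulo $p$ Langlands correspondence for $GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem{Dixmier} J. Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem{DS} G. Dospinescu and B. Schraen, \emph{Endomorphism algebras of admissible $p$-adic representations of $p$-adic Lie groups}, Represent. Theory \textbf{17} (2013), 237--246.

\bibitem{Duflo} M. Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. \textbf{105} (1977).

\bibitem{Jacquet1} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I. Construction and first properties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem{analytic} M. Emerton, \emph{Locally analytic vectors in representations of locally $p$-adic analytic groups}, Mem. Amer. Math. Soc. \textbf{248} (2017).

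\bibitem{EP} M. Emerton and V. Pa\v{s}k\={u}nas, \emph{On the effaceability of certain $\delta$-functors}, Ast\'erisque \textbf{331} (2010).

\bibitem{Tohoku} A. Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. \textbf{9} (1957).

\bibitem{Lee} H. Lee, \emph{Towards the derived Jacquet-Emerton module functor}, arXiv:2205.13107.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem{OS} S. Orlik and M. Strauch, \emph{On Jordan-H\"older series of some locally analytic representations}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{Paskunas} V. Pa\v{s}k\={u}nas, \emph{Coefficient systems and supersingular representations of $GL_2(F)$}, M\'em. Soc. Math. Fr. \textbf{99} (2004).

\bibitem{STfinite} P. Schneider and J. Teitelbaum, \emph{$U(\mathfrak g)$-finite locally analytic representations}, Represent. Theory \textbf{5} (2001).

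\bibitem{ST} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003).

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Stafford} J. T. Stafford, \emph{Generating modules efficiently: algebraic $K$-theory for noncommutative Noetherian rings}, J. Algebra \textbf{69} (1981).

\bibitem{Stanciu} I. Stanciu, \emph{Primitive ideals in the affinoid enveloping algebras of semisimple Lie algebras}, arXiv:2103.16906.

\end{thebibliography}

\end{document}
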